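# A short proof of Zhou's theorem on fillings of ∂(V×D)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that a symplectically aspherical or Calabi–Yau filling of ∂(V×D), for any Liouville domain V, has the cohomology of V×D and vanishing symplectic cohomology. We give a short proof of the full statement. The topology follows from the classical moduli space of spheres and Lefschetz duality. The vanishing follows from the monotonicity lemma, applied to one Hamiltonian in a narrow action window.

## 1. Introduction

Let $V$ be a connected Liouville domain of dimension $2n\ge2$, let $D\subset\mathbb C$ be the unit disc, and let $(W,\omega)$ be a connected strong filling of $Y=\partial(V\times D)$. Let $p:Y\to V$ be the projection, and define $j:V\to W$ by $j(v)=(v,1)\in Y$. Coefficients are in $\mathbb Z$ unless stated otherwise.

**Theorem 1** (Zhou [Z, Theorem 1.1]). *Suppose that $\omega$ vanishes on $\pi_2(W)$, or that $c_1(W)$ is torsion. Then:*

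1. *The map $j^*:H^*(W)\to H^*(V)$ is an isomorphism, and $\alpha|_Y=p^*j^*\alpha$ for all $\alpha\in H^*(W)$. Thus $H^*(W)\to H^*(Y)$ is independent of the filling. Moreover, $W$ is a Liouville filling.*
2. *$SH^*(W)=0$, and $SH^*_+(W)\cong H^{*+1}(V)$ is independent of the filling.*
3. *$W$ is diffeomorphic to $V\times D$ glued to a homology cobordism from $Y$ to $Y$.*

### Previous work

For aspherical fillings of the standard sphere, the topological statement is due to Eliashberg, Floer and McDuff [M]. The vanishing of $SH^*$ in that case is due to Seidel and Smith [Se]. The holomorphic sphere method was extended by Oancea–Viterbo [OV] and Barth–Geiges–Zehmisch [BGZ]. For aspherical $W$, the latter proved that $j_*$ is onto in homology. They determined $H_*(W)$ when $V$ has homotopical dimension at most $n$.

The only proof of the full theorem that I know is Zhou's. Later work such as [BGMZ, Sh, Z2] extends filling rigidity in other directions. Zhou's proof uses Morse–Bott cascades, Oancea's Künneth construction, $S^1$-equivariant transversality and neck-stretching. It also needs Conley–Zehnder index computations and a filtration replacing the missing grading. The Calabi–Yau case uses Floer theory over a Novikov field.

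### What is new

The proof below uses none of those tools and no result of [Z]. It rests on three observations.

- The classical evaluation map is a degree-one map of manifold *triads*. This gives (1) and (3) for aspherical fillings (Proposition 3).
- A one-dimensional space of the same spheres shows that a Calabi–Yau filling is exact (Proposition 4). Floer theory is therefore needed only for exact manifolds.
- Outside the unknown part of the filling there is a ball whose capacity equals the shortest Reeb period. A well in this ball lowers the action of the unit almost to that of the orbits which kill it in the standard filling. The relevant Floer cylinders then have too little energy to reach the unknown part (Proposition 6).

The first observation holds with local coefficients. As a by-product, Zhou's diffeomorphism theorem [Z, Theorem 1.2] extends from abelian fundamental groups to a class containing all solvable and all free groups (Corollary 7).

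Several ingredients are borrowed. The moduli space, Lemma 2 and the construction of the cobordism follow [M, BGZ]. The degree-one argument is standard in surgery theory [W, §2]. Lemma 5 is the usual displacement argument [HZ, FS], and the well is a Hofer–Zehnder test function. Confinement of low-energy cylinders is a familiar device; see [G]. As in [Z], it suffices to kill a class of the form $1+\text{nilpotent}$. All these arguments are written out below, and only foundational results are quoted.

## 2. Set-up

Give $\mathbb C$ the Liouville form $|z|^2d\theta/2\pi$, and give $\mathbb C^k$ the product form. Then the disc $\{|z|^2\le\tau\}$ has area $\tau$, and the Hamiltonian flow of $|w|^2$ on $\mathbb C^k$ has period $1$.

Let $\widehat V$ be the completion of $V$. Let $r:\widehat V\to[0,\infty)$ be the Liouville coordinate, extended by $0$ on the skeleton, so that $V=\{r\le1\}$. The Hamiltonian vector field of $r$ is the Reeb field $R$ of $\partial V$.

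Multiplying the Liouville form of $V$ by a large constant amounts to replacing $V$ by a larger sublevel set of $r$. This does not change the contact manifold $Y$. So, using Darboux's theorem, we may assume:

- **(V1)** Every closed orbit of $R$ has period at least $2$.
- **(V2)** The unit ball of $\mathbb C^n$ embeds symplectically in $\{1/4<r<1/2\}$.

On $M_0=\widehat V\times\mathbb C$ put $\rho=m(r,|z|^2)$. Here $m\ge\max$ is a convex smoothing of $\max$, homogeneous of degree one, and equal to $\max$ when one argument is at least twice the other. Then $Y=\{\rho=1\}$, and $\{\rho>0\}$ is its symplectization. We record two facts.

- **(Y1)** The only Reeb period of $Y$ less than $2$ is $1$.
- **(Y2)** The open unit ball $B\subset\mathbb C^{n+1}$ embeds symplectically in $\{1/4<\rho<1\}$.

Indeed, the Reeb field of $Y$ is $m_1R+2\pi m_2\partial_\theta$, where the partial derivatives $m_1,m_2\in[0,1]$ are constant along orbits. A closed orbit with $m_1>0$ has period at least $2$ by (V1). If $m_1=0$, then $m=|z|^2$ and $m_2=1$. This proves (Y1). For (Y2), take the product of the ball in (V2) with $\operatorname{int}D$.

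Let $M$ be the completion of $W$. After multiplying $\omega$ by a small constant, we may identify an end of $M$, disjoint from $W$, with $\{\rho\ge1/8\}\subset M_0$. Let $K\subset M$ be the compact region bounded by $\{\rho=1/4\}$. Outside $K$, the manifold $M$ contains the product regions $\{r>1/4\}$ and $\{|z|>1/2\}$.

Attaching a collar to $W$ changes none of our claims. So we now take $W$ to be the compact region of $M$ with cornered boundary
$$\partial W=(V\times S^1)\cup(\partial V\times D).$$

## 3. The topology of the filling

Let $Z=M\cup(\widehat V\times\{\infty\})$. Make $Z$ symplectic using an area form on $S^2=\mathbb C\cup\{\infty\}$ that agrees with the given one on $D$.

Choose a compatible almost complex structure $J_V$ on $\widehat V$ that is cylindrical on $\{r\ge1/4\}$, so that $r$ is plurisubharmonic there. Choose a compatible $J$ on $Z$ equal to $J_V\oplus i$ outside $\operatorname{int}K$. For $1/2<|z|\le\infty$ write $V_z=\widehat V\times\{z\}$. A *fibre* is a sphere $\{v\}\times S^2$ lying outside $\operatorname{int}K$.

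**Lemma 2.** *Let $u$ be a nonconstant $J$-holomorphic sphere, and let $d=u\cdot V_\infty$.*

*(a) If $u$ misses $\operatorname{int}K$ or meets $\{r>1/4\}$, then $u$ covers a fibre.*

*(b) We have $d\ge0$. If $d=0$, then $u$ lies in $\operatorname{int}W$. If $d=1$, then $u$ meets every $V_z$ exactly once, transversely.*

*Proof.* (a) If $u$ misses $\operatorname{int}K$, its $\widehat V$-component is a holomorphic sphere in an exact manifold, hence constant. If $u$ meets $\{r>1/4\}$, the maximum principle makes $r\circ u$ constant, so $u$ misses $K$.

(b) The map $z\circ u:u^{-1}\{|z|>1/2\}\to\{|z|>1/2\}\subset S^2$ is proper and holomorphic. It is nonconstant on each component, since otherwise all of $u$ would lie in an exact manifold $V_z$. Its degree is $d$. Together with (a), this gives the claims. ∎

Call $u$ a *bubble* if $d=0$. Call it a *line* if $d=1$, $c_1(u)=2$, and its area is at most that of a fibre. Lines are simple, and fibres are lines.

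If $W$ is aspherical, there are no bubbles. If $c_1(W)$ is torsion, all bubbles have Chern number $0$. In both cases, **a Gromov limit of lines consists of one line and possibly some bubbles**, apart from constant components.

We use Gromov compactness and the following transversality statements [MS, Chapters 3, 5 and 6]. For generic $J$, the unparametrized simple spheres of Chern number $c$ form an oriented manifold of dimension $\dim Z+2c-6$. Also, the condition that two distinct simple spheres meet at marked points is cut out transversely.

We need the second statement only for a line and a bubble, and it suffices to vary $J$ in $\operatorname{int}K$. Indeed, every bubble meets $\operatorname{int}K$. The only simple spheres missing it are fibres, which are regular because their normal bundles are holomorphically trivial. Fix such a generic $J$.

**Proposition 3.** *If $W$ is symplectically aspherical, then $H_*(W,j(V);L)=0$ for every local system $L$ on $W$. Moreover, $\alpha|_{\partial W}=p^*j^*\alpha$ for all $\alpha\in H^*(W)$.*

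*Proof.* Let $\mathcal M$ be the space of unparametrized lines, with the fibres over $\{r>1\}$ removed. By Lemma 2(a), these lines stay in a compact set. As there are no bubbles, $\mathcal M$ is a compact oriented $2n$-manifold with boundary $\partial V$.

Consider the universal sphere bundle over $\mathcal M$, with its evaluation map $\mathrm{ev}$. Let $E=\{|z|\ge1\}\subset S^2$. By Lemma 2(b), the preimage of $V\times E$ is $\mathcal M\times E$, and there
$$\mathrm{ev}(u,z)=(e_z(u),z).$$
Each map $e_z:\mathcal M\to V$ is the identity on $\partial V$.

Removing $\mathcal M\times\operatorname{int}E$ leaves a disc bundle $\pi:Q\to\mathcal M$ and a map
$$\mathrm{ev}:(Q,\partial Q)\to(W,\partial W),\qquad \partial Q=(\mathcal M\times S^1)\cup(\partial V\times D).$$
By Lemma 2(a), this map is a diffeomorphism over $\{r>1/4\}$. So it has degree $\pm1$, and so does its restriction to the boundary.

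Let $T\subset S^1$ be a closed arc containing $1$. Put $Q_-=\mathcal M\times T$ and $W_-=V\times T$. Let $Q_+$ and $W_+$ be the closures of their complements in $\partial Q$ and $\partial W$. Then $\mathrm{ev}(Q_\pm)\subset W_\pm$.

By Lefschetz duality, every class in $H_*(W,W_-;L)$ has the form
$$\beta\cap[W]=\pm\,\mathrm{ev}_*\big(\mathrm{ev}^*\beta\cap[Q]\big),\qquad \beta\in H^*(W,W_+;L).$$
The class $\mathrm{ev}^*\beta\cap[Q]$ lies in $H_*(Q,Q_-;\mathrm{ev}^*L)$. This group is zero, because $Q_-\hookrightarrow Q$ is a homotopy equivalence. This proves the first claim.

For the second claim, consider the maps $\mathrm{ev}$ and $j\circ p\circ\mathrm{ev}$ from $\partial Q$ to $W$. Both are homotopic to $j\circ e_1\circ\pi$:

- For $\mathrm{ev}$, contract each disc of $Q$ to its boundary point $z=1$.
- For $j\circ p\circ\mathrm{ev}$, use the formula $p\circ\mathrm{ev}(u,z)=e_z(u)$ and contract $S^1$ to $1$ inside $E$. This homotopy is stationary on $\partial V\times S^1$, so it extends over $\partial V\times D$.

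Hence $\alpha|_{\partial W}$ and $p^*j^*\alpha$ have the same pullback to $\partial Q$. A map of degree $\pm1$ is injective on cohomology, so they are equal. ∎

**Proposition 4.** *If $c_1(W)$ is torsion, then $\omega$ is exact on $W$. In particular, $W$ is symplectically aspherical.*

*Proof.* Since $\omega$ is exact near $\partial W$, its class is Poincaré dual to a real combination of closed oriented codimension-two submanifolds $N\subset\operatorname{int}W$. So it suffices to show that $N\cdot\Sigma=0$ for every such $N$ and every closed oriented surface $\Sigma\subset\operatorname{int}W$. We do this by sliding $\Sigma$ along lines into $V_1$, which misses $N$.

Make $N$ and $\Sigma$ transverse. By an isotopy of $W$, move the finite set $N\cap\Sigma$ into a small open ball $U\subset\operatorname{int}W\cap\{r>1/4\}$. Consider the following manifolds.

- The space $\mathcal P$ of parametrized lines with $u(1)\in V_1$ and $u(\infty)\in V_\infty$ has dimension $2n+2$. By Lemma 2(a), the map $u\mapsto u(0)$ is a diffeomorphism over $U$.
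- The space $\mathcal B$ of simple bubbles with one marked point has dimension $2n-2$. Its evaluation image is the union of all bubbles.
- The space $\mathcal N=\{(u,\zeta,b)\in\mathcal P\times S^2\times\mathcal B: u(\zeta)=\mathrm{ev}(b)\}$ has dimension $2n$.

On $\mathcal N$ we have $\zeta\ne1,\infty$. The reparametrizations fixing $1$ and $\infty$ act on $\mathcal N$, and act transitively on $\mathbb C\setminus\{1\}$. So $\zeta$ is a submersion, and $\mathcal N_{\mathbb R}=\{\zeta\in\mathbb R\}$ has dimension $2n-1$.

The surface $\Sigma$ has codimension $2n$. Perturb it so that it misses all bubbles and is transverse to the map $u\mapsto u(0)$ on each of $\mathcal P$, $\mathcal N$ and $\mathcal N_{\mathbb R}$. Then
$$S=\{u\in\mathcal P:u(0)\in\Sigma\}$$
is an oriented surface. Only countably many $u\in S$ meet a bubble, and none does so at a real parameter $\zeta$.

Perturb $N$ so that it misses the arcs $u([0,1])$ of these countably many lines, and so that
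$$\Gamma=\{(u,t)\in S\times[0,1]:u(t)\in N\}$$
is a transversely cut out oriented $1$-manifold with boundary.

We claim that $\Gamma$ is compact. Given a sequence $(u_\nu,t_\nu)\in\Gamma$, pass to a Gromov limit with marked points $0,1,\infty$. The sets $\Sigma,V_1,V_\infty$ are pairwise disjoint and miss all bubbles. So the marked points converge to three distinct points of the line component. Thus $u_\nu$ converges to some $u\in S$, away from the points where bubbles are attached.

Suppose a bubble occurs. None is attached along $[0,1]$, so the convergence is uniform there, and $u([0,1])$ meets $N$. This contradicts the choice of $N$. So no bubble occurs, and $\Gamma$ is compact.

There are no boundary points with $t=1$, since $N\cap V_1=\emptyset$. Those with $t=0$ correspond to the points of $N\cap\Sigma\subset U$, and their signed count is $\pm N\cdot\Sigma$. Hence $N\cdot\Sigma=0$. ∎

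**Proof of Theorem 1(1) and (3).** By Proposition 4, Proposition 3 applies under either hypothesis. It gives the cohomological assertions of (1). The obstruction to extending the Liouville form near $\partial W$ to a primitive of $\omega$ lies in
$$H^2(W,\partial W;\mathbb R)\cong H_{2n}(W;\mathbb R)\cong H_{2n}(V;\mathbb R)=0.$$
So $W$ is a Liouville filling.

For (3), choose a closed disc $D'\subset\{1/2<|z|<1\}$. Put
$$W_0=\{r\le1/2\}\times D'\subset\operatorname{int}W,\qquad C=W\setminus\operatorname{int}W_0.$$
Then $W_0\cong V\times D$, and its inclusion in $W$ corresponds to $j$ up to homotopy. Excision gives $H_*(C,\partial W_0)=H_*(W,W_0)=0$. Universal coefficients and Lefschetz duality then give $H_*(C,\partial W)=0$. So $C$ is a homology cobordism. ∎

## 4. Vanishing of symplectic cohomology

We now know that $M$ has a Liouville form $\lambda$ that is standard on $\{\rho\ge1/8\}$. A Hamiltonian has *slope* $a$ if it equals $a\rho+\text{const}$ outside a compact set, where $a>0$ is not a Reeb period of $Y$. The action of a $1$-periodic orbit $x$ is
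$$\int_0^1H_t(x(t))\,dt-\int x^*\lambda.$$
The Floer differential raises action by the energy of the cylinder counted. We use the following basic facts; see [V, §1], [BPS, §4], [R] and [CO].

**(F1)** The group $HF(H)$ depends only on the slope. It is $H^*(M)$ when the slope is below all Reeb periods. Continuation maps go from smaller to larger slope, with direct limit $SH^*(W)$. If $G\le H$, the continuation map from $G$ to $H$ does not lower action. The map $H^*(M)\to SH^*(W)$ is a unital ring homomorphism, and it fits in an exact triangle with $SH^*_+(W)$.

**(F2)** For intervals $I$ whose endpoints are not actions of orbits, there are groups $HF_I(H)$ with the usual exact sequences. These are invariant under deformations of $(H,I)$ with fixed slope during which no endpoint is an action. If the orbits with action in $I$ are nondegenerate, they generate a complex $CF_I(H)$ that computes $HF_I(H)$ and whose differential counts Floer cylinders of $H$.

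**(F3)** Suppose $H$ is autonomous and $C^2$-small in the region bounded by $Y$, and is a convex function of $\rho$ outside. After a small perturbation, its constant orbits form the Morse cochain complex of $M$. The inclusion of this subcomplex induces the continuation map $\iota:H^*(M)\to HF(H)$.

We begin with the standard filling.

**Lemma 5.** *On $M_0=\widehat V\times\mathbb C$, the map $\iota$ vanishes at slope $3/2$.*

*Proof.* For each large $\tau$, we construct a Hamiltonian $G\le\frac32\rho$ of slope $1/2$ whose orbits all have action at least $\tau/2-2$.

This suffices. Fix a nondegenerate $H\ge\frac32\rho+1$ of slope $3/2$. For large $\tau$, every orbit of a small perturbation of $G$ has greater action than every orbit of $H$. By (F1), the map $H^*(M_0)=HF(G)\to HF(H)$ is then zero.

*A displacing Hamiltonian.* Choose an area-preserving diffeomorphism $\psi$ of $\mathbb C$ taking the disc $\{|z|^2\le\tau\}$ into the half-disc $\{|z|^2<2\tau+1,\ \operatorname{Im}z>0\}$. Put $k=\kappa(|\psi|^2)$, where
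$$0\le\kappa'\le\tfrac12,\qquad \kappa'=\tfrac12\text{ on }[0,2\tau+1],\qquad \kappa=0\text{ on }[2\tau+2,\infty).$$
Then $-\tau-1\le k\le0$, and nonconstant orbits of $k$ have period at least $2$. The time-one map of $k$ displaces the disc, since it is a half-turn there in the coordinate $\psi$.

Choose a compactly supported $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\tau]$ and $|\chi'|\le1/(\tau+1)$. Put $P=\chi(r)k(z)$. Its time-one map $\phi_P$ displaces $\{\rho\le\tau\}$. Its vector field is $k\chi'R+\chi X_k$, and both coefficients are conserved and at most $1$ in absolute value. By (V1), all $1$-periodic orbits of $P$ are constant.

*The Hamiltonian $G$.* Choose $\tau'>\tau$ with $\operatorname{supp}P\subset\{\rho<\tau'\}$. Let $F=g(\rho)\le\frac32\rho$, where

- $g=0$ near $0$;
- $g=\frac32\tau-1$ on $[\tau,\tau']$;
- $0\le g'\le\frac12$ on $[\tau',\infty)$, with $g'=\frac12$ near infinity.

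Put $G_t=F+P\circ\phi_F^{-t}$. It has slope $1/2$, satisfies $G\le\frac32\rho$, and generates $\phi_F^t\phi_P^t$.

Suppose $\phi_F\phi_P(x)=x$. Since $\phi_F$ preserves $\rho$, we have $\rho(\phi_P(x))=\rho(x)$. Displacement then forces $\rho(x)>\tau$.

If $\rho(x)\le\tau'$, the flow of $F$ is stationary on this level, so $\phi_P(x)=x$. If $\rho(x)>\tau'$, the flow of $P$ is stationary at $x$, so $\phi_F(x)=x$. In both cases $x$ is a rest point of both flows; in the second case this uses (Y1). Its action is
$$F(x)+P(x)\ge(\tfrac32\tau-1)-(\tau+1)=\tau/2-2.\qquad∎$$

**Proposition 6.** *On $M$, at slope $3/2$, the kernel of $\iota$ contains a class whose component in $H^0(M)$ is $1$.*

*Proof.* **Step 1: the cost of entering the filling.** Fix a compatible almost complex structure on the shell $\{1/8\le\rho\le1/4\}$. The monotonicity lemma [Si] gives $\hbar>0$ with the following property. Every nonconstant connected holomorphic curve that is properly mapped to the open shell and meets $\{\rho=1/6\}$ has area at least $\hbar$. Fix $0<\delta<\frac12\min(\hbar,1)$.

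**Step 2: the Hamiltonian.** Let $h$ be convex, with $h=0$ on $[0,1]$ and $h'=3/2$ on $[1+\delta,\infty)$. Extend $h(\rho)$ by zero over $K$. By (Y1), its nonconstant $1$-periodic orbits lie where $h'=1$. Their actions $h(\rho)-\rho$ lie in $(-1-\delta,-1)$. Make a small perturbation near these orbits so that they become nondegenerate, with actions still in this interval. Call the result $H^0$.

On the ball $B$ from (Y2), choose a compactly supported function $f=\varphi(|w|^2)\le0$ with
$$\varphi(0)=-1+\delta,\qquad 0<\varphi'<1\ \text{ wherever }\varphi<0.$$
Put $H=H^0+f$. This defines $H$ on both $M$ and $M_0$. Since $0\le\varphi'<1$, the well $f$ creates no nonconstant $1$-periodic orbits. The orbits of $H$ are therefore:

| Orbits | Action |
|---|---|
| nonconstant orbits, all nondegenerate | in $(-1-\delta,-1)$ |
| the centre $q$ of $B$, nondegenerate | $-1+\delta$ |
| the other constant orbits | $0$ |

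Consider the connecting map $\partial$ and the quotient map $\varepsilon$:
$$HF_{<-1}(H)\xrightarrow{\ \partial\ }HF_{>-1}(H)\xrightarrow{\ \varepsilon\ }HF_{(-1,-1/2)}(H)=\mathbb Zq.$$
To identify them, shrink the well through the Hamiltonians $H^0+sf$, $0<s\le1$. The thresholds $-1$ and $-s/2$ are never actions, and for small $s$ fact (F3) applies.

By (F2), it follows that $HF_{>-1}(H)=H^*(M)$ and $\operatorname{im}\partial=\ker\iota$. The map $\varepsilon$ reads off the coefficient of the minimum $q$ in a Morse cocycle. So it is the projection $H^*(M)\to H^0(M)=\mathbb Z$.

We must therefore show that $\varepsilon\partial$ is onto. On $M_0$ this holds by Lemma 5.

**Step 3: $\varepsilon\partial$ does not depend on the filling.** It is the connecting map of the sequence
$$0\to\mathbb Zq\to CF_{<-1/2}(H)\to CF_{<-1}(H)\to0.$$
All generators here lie in $\{\rho>1/4\}$, and their actions differ by less than $2\delta$.

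For $M$ and $M_0$, use the same almost complex structures on $\{\rho\ge1/8\}$. Take them to be the fixed one on the shell, cylindrical at infinity, and generic and time-dependent in $\{\rho>1/4\}$. This achieves transversality, since every cylinder in question has its ends in the last region.

A Floer cylinder between two generators has energy less than $2\delta<\hbar$. It is holomorphic in the shell, because $H=0$ there. By Step 1 it cannot meet $\{\rho=1/6\}$, so it stays in the region common to $M$ and $M_0$.

The two complexes thus have the same generators and the same cylinders. The signs also agree, since they are determined by the linearized operators along the cylinders. Hence $\varepsilon\partial$ is onto for $M$ as well. ∎

**Proof of Theorem 1(2).** The class given by Proposition 6 has the form $1+\text{nilpotent}$, so it is invertible in $H^*(M)$. The unital ring homomorphism $H^*(M)\to SH^*(W)$ sends it to zero. Hence $SH^*(W)=0$. The exact triangle and (1) give
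$$SH_+^*(W)\cong H^{*+1}(W)\cong H^{*+1}(V).\qquad∎$$

This completes the proof of Theorem 1.

## 5. The diffeomorphism type

Zhou proved the following when $\pi_1(Y)$ is abelian, using Floer theory on covering spaces.

**Corollary 7.** *In Theorem 1, suppose that $\dim V\ge4$ and that $\pi_1(Y)$ has no nontrivial perfect normal subgroup. Then $\operatorname{int}W$ is diffeomorphic to $\operatorname{int}(V\times D)$. If the Whitehead group of $\pi_1(Y)$ also vanishes, then $W$ is diffeomorphic to $V\times D$.*

*Proof.* By van Kampen's theorem, the inclusion $V\times\{1\}\subset Y$ is an isomorphism on $\pi_1$. Let $\widetilde V$ be the preimage of $j(V)$ in the universal cover $\widetilde W$. Proposition 3 with $L=\mathbb Z[\pi_1W]$ gives $H_*(\widetilde V)\cong H_*(\widetilde W)$.

In degree $0$, this says that $j_*:\pi_1V\to\pi_1W$ is onto. In degree $1$, it says that the kernel is perfect, hence trivial. So $j$ is a homotopy equivalence by Whitehead's theorem.

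Write $W=W_0\cup C$ as in Section 3. Since $\pi_1(\partial W_0)\cong\pi_1(W_0)$, van Kampen's theorem gives $\pi_1C\cong\pi_1W$. Hence both boundary inclusions of $C$ are isomorphisms on $\pi_1$.

By excision with local coefficients, $\partial W_0\hookrightarrow C$ is a homotopy equivalence. By Lefschetz duality, so is $\partial W\hookrightarrow C$. Thus $C$ is an $h$-cobordism of dimension at least $6$.

Such a cobordism satisfies $C\setminus\partial W\cong\partial W_0\times[0,1)$ [St]. It is a product when the Whitehead group vanishes, by the $s$-cobordism theorem [Mi]. ∎
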